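# A short proof of Roy's small value estimate for the multiplicative group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy extended Gel'fond's transcendence criterion to integer polynomials whose first derivatives are small on a large subset of a finitely generated subgroup of $\mathbb C^\times$. We give a short proof of a slightly stronger theorem. It works directly with the roots of one polynomial, using Jensen's formula and Liouville's inequality.

## 1. Introduction

Throughout, $\xi_1,\dots,\xi_m\in\mathbb C^\times$ are multiplicatively independent and generate a field of transcendence degree one over $\mathbb Q$. We number them so that $\xi_1$ is transcendental. For $\mathbf i\in\mathbb Z^m$ put $\xi^{\mathbf i}=\xi_1^{i_1}\cdots\xi_m^{i_m}$ and $|\mathbf i|=\max|i_k|$.

For a non-zero $P\in\mathbb Z[T]$, put $P^{[j]}=P^{(j)}/j!$, and let $H(P)$ be the largest absolute value of its coefficients divided by their gcd. Given real numbers $\beta,\sigma,\tau,\nu$, call $P$ ***$n$-small*** if $\deg P\le n$, $H(P)\le\exp(n^\beta)$ and
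$$|P^{[j]}(\xi^{\mathbf i})|<\exp(-n^\nu)\qquad(0\le i_1,\dots,i_m\le n^\sigma,\quad 0\le j<n^\tau).$$

**Theorem A** (Roy [7, Theorem 1.1]). *Put $c_1=\frac5{11}$ and $c_m=\frac{3m-1}{m+5}$ for $m\ge2$. Suppose that*
$$\sigma,\tau\ge0,\qquad \tfrac{5m+1}{m+5}\,\sigma+\tau<1,\qquad\beta\ge1+\sigma,\qquad\nu>1+\beta-c_m\sigma-\tau .$$
*Then for infinitely many $n$ there is no $n$-small polynomial.*

The case $m=1$, $\sigma=\tau=0$ is Gel'fond's criterion, and the case $\sigma=0$ follows from work of Laurent and Roy [5]. I know of no other proof of Theorem A and of no improvement of it. The later small value estimates [6, 9] concern $\mathbb G_a\times\mathbb G_m$.

We prove the following.

**Theorem B.** *Let $\sigma,\tau,g\ge0$ and $\beta\ge1+\sigma$, and suppose that*
$$g\le\frac{3m}{m+4}\,\sigma,\qquad g+\tau<1,\qquad\Big(7+\frac4m\Big)g\le\sigma+4(1-\tau).\tag{1}$$
*If $\nu>1+\beta-g-\tau$, then for infinitely many $n$ there is no $n$-small polynomial.*

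*Theorem B implies Theorem A.* Take $g=c_m\sigma$. The first two conditions in (1) are clear. For the third it suffices that $(7+\frac4m)c_m\le1+4\,\frac{5m+1}{m+5}$. This reads $5\le5$ for $m=1$, and $21m+5-\frac4m\le21m+9$ for $m\ge2$. ∎

When $\frac{5m+2}{m+4}\sigma+\tau<1$, Theorem B replaces $c_m$ by the larger number $\frac{3m}{m+4}$. For example, $5/11$ becomes $3/5$ and $5/7$ becomes $1$. We do not reach the value $m$ suggested in [7].

**What is new.** The main contribution is the proof. Roy studies the gcd of the polynomials $P(T^a)$. His argument uses:

- a resultant estimate at many points with multiplicities, from [8];
- a combinatorial theorem bounding the degree and height of the gcd;
- the removal of cyclotomic factors, with lower bounds for them and sieve estimates;
- for $m=1$, a Zarankiewicz-type inequality and a second transcendence criterion;
- for $\sigma=0$, the result of [5].

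None of these is needed here. Jensen's formula shows that $P$ has many roots near each point $x=\xi^{\mathbf i}$. One application of Liouville's inequality then shows two things for most $x$: a single *heavy* root $\alpha$ accounts for a fixed share of the smallness of $P$ at $x$, and $\alpha^p$ is heavy at $x^p$. Thus many powers of $\alpha$ are roots of $P$ of high multiplicity. This makes the degree and height of $\alpha$ too small for Gel'fond's criterion. Roots of unity are excluded by a pigeonhole argument.

From [7] we keep the idea of exploiting the maps $x\mapsto x^a$, the use of Gel'fond's criterion to separate the points, and the idea of Lemma 3. Liouville's inequality summed over conjugates is used for a related purpose in [6, §4].

## 2. Preliminaries

We write $L$ for the length of a polynomial (the sum of the absolute values of its coefficients), $M$ for the Mahler measure, and $h$ for the absolute logarithmic Weil height. We use these standard facts [10, Chapter 3].

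- For non-zero algebraic $\alpha,\alpha'$ and $a\in\mathbb Z$, we have $h(\alpha\alpha')\le h(\alpha)+h(\alpha')$, $h(\alpha^a)=|a|h(\alpha)$ and $h(\alpha-1)\le h(\alpha)+\log2$.
- Conjugates have equal height, and $h(\alpha)>0$ unless $\alpha$ is zero or a root of unity.
- The heights of the roots of a primitive $R\in\mathbb Z[T]$, counted with multiplicity, add up to $\log M(R)$. Moreover $M(R)\le L(R)\le2^{\deg R}M(R)$.

We also use that, as $q\to\infty$, there are $q^{1-o(1)}$ primes up to $q$, the integer $q$ has $q^{o(1)}$ divisors, and Euler's function satisfies $\phi(q)=q^{1-o(1)}$.

For $z\in\mathbb C^\times$ put
$$\|z\|=\min\{|u|:e^u=z\}.$$
Then $\|zz'\|\le\|z\|+\|z'\|$ and $\|z^{-1}\|=\|z\|$. For a positive integer $a$ with $a\|z\|\le\pi$ we have $\|z^a\|=a\|z\|$. A root of unity $\zeta\neq1$ of order $q$ has $\|\zeta\|\ge2\pi/q$. Finally, $\min(1,\|z\|)$ and $\min(1,|z-1|)$ agree up to a bounded factor.

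Our only input from transcendence theory is the classical criterion of Gel'fond, on which Roy's proof also rests.

**Lemma 1** (Gel'fond's criterion). *Let $0<\delta\le\eta$ and $c>\delta+\eta$. For infinitely many $n$ there is no $S\in\mathbb Z[T_1,\dots,T_m]$ with*
$$\deg S\le n^\delta,\qquad\log L(S)\le n^\eta,\qquad0<|S(\xi)|\le\exp(-n^c),$$
*where $S(\xi)=S(\xi_1,\dots,\xi_m)$.*

*Proof.* For $m=1$ this follows directly from Brownawell's form of the criterion [1, Theorem 1]. We recall the usual reduction to that case.

Fix a basis of $\mathbb Q(\xi_1,\dots,\xi_m)$ over $\mathbb Q(\xi_1)$, and a non-zero $q\in\mathbb Z[\xi_1]$ such that multiplication by each $q\xi_j$ has its matrix over $\mathbb Z[\xi_1]$. For $S$ as above, consider the matrix of multiplication by $q^{\deg S}S(\xi)$. Its entries, and hence its non-zero determinant, are integer polynomials in $\xi_1$ of degree $O(n^\delta)$ and length $\exp O(n^\eta)$. One eigenvalue is $q^{\deg S}S(\xi)$, and the others have modulus at most $\exp O(n^\eta)$. So the determinant has modulus at most $\exp(-n^c+O(n^\eta))$. Now apply the case $m=1$, with $\delta,\eta$ slightly larger and $c$ slightly smaller. ∎

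**Lemma 2** (Dobrowolski [2]). *If $\alpha\ne0$ is algebraic of degree $d$, then at most $\log_2d$ primes $p$ satisfy $\deg\alpha^p<d$.*

*Proof.* Let $p_1,\dots,p_r$ be distinct such primes, and put $K_l=\mathbb Q(\alpha^{p_1\cdots p_l})$ for $0\le l\le r$. If $K_{l-1}=K_l$, then $\mathbb Q(\alpha^{p_l})$ contains $\alpha^{p_1\cdots p_{l-1}}$. By coprimality of the exponents it then contains $\alpha$, which is false. So the fields $K_l$ decrease strictly, and $2^r\le d$. ∎

The next lemma is a variant of [7, Proposition 5.1]. The finiteness statement proved in its first half goes back to Ihara, Serre and Tate [4].

**Lemma 3.** *If $m\ge2$, there is a constant $C$ such that $\max(\|\xi_1^Q\|,\|\xi_2^Q\|)\ge e^{-CQ}$ for all integers $Q\ge1$.*

*Proof.* Choose an irreducible $F\in\mathbb Z[X,Y]$ with $F(\xi_1,\xi_2)=0$. Let $\omega\in(\mathbb C^\times)^2$ be a torsion point of order $D$ with $F(\omega)=0$. By the box principle, $\omega$ lies on a curve $X^iY^j=1$ with $0<\max(|i|,|j|)\le\sqrt D$. Since $\xi_1^i\xi_2^j\ne1$, the equation of this curve is coprime to $F$. All $\phi(D)$ conjugates of $\omega$ lie on both curves, so Bézout's theorem gives $\phi(D)\le2\sqrt D\deg F$. Hence $D$ is bounded, and $F$ has only finitely many torsion zeros.

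Now let $\rho=\max(\|\xi_1^Q\|,\|\xi_2^Q\|)$. We may assume $\rho\le1$. There is a pair $\omega$ of $Q$-th roots of unity with $\|\xi_j/\omega_j\|\le\rho$ for $j=1,2$. If $F(\omega)=0$, then $\omega$ lies in a fixed finite set not containing $(\xi_1,\xi_2)$, so $\rho\gg1$. Otherwise $F(\omega)$ is a non-zero algebraic integer of degree at most $Q$, whose conjugates have modulus at most $L(F)$. Then
$$L(F)^{-Q}\le|F(\omega)|=|F(\omega)-F(\xi_1,\xi_2)|\ll\rho.\qquad∎$$

## 3. Proof of Theorem B

If $g=0$, we replace $m$ by $1$ and $\sigma$ by $0$. This preserves the hypotheses, and $n$-small polynomials remain $n$-small. Put
$$\lambda=\frac gm,\qquad\mu=\frac{g+\sigma}4,\qquad\delta=1-\tau-g+2\mu,\qquad\eta=\beta-\tau-2\mu .$$
Thus $g,\lambda,\mu$ are all zero or all positive. We have
$$\lambda+\mu\le\sigma,\qquad1-\tau-\mu+\lambda\le\delta,\qquad g+\lambda+\mu\le\delta.\tag{2}$$
Indeed, the first two inequalities are each equivalent to the first condition in (1), and the third is equivalent to the last condition in (1). From $g+\tau<1$ we get $\delta>0$ and $\nu>\beta\ge1$. Also $\eta-\delta=\beta-1-\sigma\ge0$. The hypothesis on $\nu$ says that
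$$\nu=1+\beta-g-\tau+6\varepsilon,\qquad\text{that is,}\qquad\nu-\tau=\delta+\eta+6\varepsilon,$$
for some $\varepsilon>0$.

Let $n$ run through the infinite set given by Lemma 1 for the exponents $\delta+2\varepsilon$, $\eta+2\varepsilon$ and $c=\delta+\eta+5\varepsilon$. We assume that $n$ is large and that an $n$-small polynomial $P$ exists, and we derive a contradiction. All $O$ and $o$ estimates depend only on $\xi_1,\dots,\xi_m$ and the fixed exponents.

We may assume that $P$ is primitive. For $\alpha\in\mathbb C^\times$, let $v(\alpha)\geq 0$ be the order of vanishing of $P$ at $\alpha$. Sums over $\alpha$ or $\alpha'$ run over the distinct non-zero roots of $P$. We have
$$\sum_\alpha v(\alpha)\le n,\qquad\sum_\alpha v(\alpha)h(\alpha)\le\log L(P)\le2n^\beta.\tag{3}$$
Put
$$t=n^\tau,\quad V=n^\nu,\quad U=V/t,\quad B=\lfloor n^\lambda\rfloor,\quad E=\{\xi^{\mathbf i}:1\le i_1,\dots,i_m\le B\}.$$
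We identify $E$ with the box $\{1,\dots,B\}^m$, so that $2^{-m}n^g\le|E|\le n^g$.

We measure closeness to $1$ by the truncated function
$$\ell(z)=\min\big\{U,\ \log^+(1/\|z\|)\big\},\qquad\ell(1)=U,$$
where $\log^+=\max(0,\log)$. The triangle inequality gives, for every integer $p\ge1$,
$$\min\{\ell(z),\ell(z')\}\le\ell(z'/z^p)+\log(p+1).\tag{4}$$

### Step 1. What Gel'fond's criterion gives

**Claim 1.** *Let $y=\xi^{\mathbf i}$ with $\mathbf i\in\mathbb Z^m\setminus\{0\}$, and let $\alpha\neq0$ be algebraic of degree $d$. Assume that $\alpha=1$ or that $y$ is transcendental. If $s\ge1$ is real and*
$$sd\,|\mathbf i|\le n^{\delta+\varepsilon},\qquad sd\,h(\alpha)\le n^{\eta+\varepsilon},$$
*then $\ell(y/\alpha)<U/s$.*

*Proof.* Let $R$ be the minimal polynomial of $\alpha$ over $\mathbb Z$. Then $\log M(R)=d\,h(\alpha)$ and
$$0<|R(y)|\le|y/\alpha-1|\,M(R)\,(1+|y|)^{d-1}.$$
The polynomial
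$$S=\big((T_1\cdots T_m)^{d|\mathbf i|}\,R(T_1^{i_1}\cdots T_m^{i_m})\big)^{\lceil s\rceil}$$
has $\deg S=O(n^{\delta+\varepsilon})$ and $\log L(S)=O(n^{\eta+\varepsilon})$. If $\ell(y/\alpha)\ge U/s$, then $|y/\alpha-1|\le2e^{-U/s}$, and so $0<|S(\xi)|\le\exp(-U+O(n^{\eta+\varepsilon}))$. Since $U=n^{\delta+\eta+6\varepsilon}$, this contradicts the choice of $n$. ∎

As a first consequence, the points $x^a$ with $x\in E$ do not cluster:
$$\sum_{x\in E}\ell(x^a/z)\le3U\qquad\text{for all }z\in\mathbb C^\times\text{ and all integers }1\le a\le n^\mu.\tag{5}$$
To see this, let $x_0$ give the largest term, which is at most $U$. For $x\ne x_0$, the third inequality in (2) lets us apply Claim 1 with $y=(x/x_0)^a$, $\alpha=1$ and $s=|E|$. Together with (4), it gives $\ell(x^a/z)\le U/|E|+\log2$. As $|E|\le U$, this proves (5).

### Step 2. There are many roots near each point

For $y,\alpha\in\mathbb C^\times$ define the weight
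$$w(y,\alpha)=\frac{v(\alpha)\,\ell(y/\alpha)}V .$$

**Claim 2.** *If $y=x^a$ with $x\in E$ and $a$ an integer, $1\le a\le n^\mu$, then $\sum_\alpha w(y,\alpha)\ge1/2$.*

*Proof.* Since $\lambda+\mu\le\sigma$, we have $|P^{[j]}(y)|<e^{-V}$ for $j<t$. We also have $n\,\big|\log|y|\big|=O(n^{1+\sigma})=O(n^\beta)$. On the circle $|z|=e^{-U}$ we have $|z|^j\le e^{-V}$ for $j\ge t$. Hence, on that circle,
$$|P(y+yz)|\le\sum_{j=0}^n|P^{[j]}(y)|\,|y|^j|z|^j\le\exp(-V+O(n^\beta)).$$
Let $b$ be the leading coefficient of $P$. By Jensen's formula, to which a root at $0$ contributes $\log 1=0$, the mean of $\log|P(y+yz)|$ on the circle is
$$\log|b\,y^{\deg P}|+\sum_\alpha v(\alpha)\log\max\{e^{-U},|\alpha/y-1|\}\ \ge\ -\sum_\alpha v(\alpha)\ell(y/\alpha)-O(n^\beta).$$
Thus $\sum_\alpha v(\alpha)\ell(y/\alpha)\ge V-O(n^\beta)\ge V/2$. ∎

### Step 3. Heavy roots

Call $\alpha$ ***heavy at $y$*** if $w(y,\alpha)\ge1/4$. In that case $\alpha$ is a root of $P$, and
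$$v(\alpha)\ge t/4,\qquad\|y/\alpha\|\le e^{-V/(4v(\alpha))}\le e^{-V/(4n)}.\tag{6}$$
Since $\nu>1$, the last bound decays faster than any power of $n$.

**Claim 3.**

(i) *All but $o(|E|)$ points of $E$ have a heavy root.*

(ii) *Let $a,p$ be positive integers with $ap\le n^\mu$ and $p\le n^\varepsilon$. Uniformly in $a$ and $p$, all but $o(|E|)$ points $x\in E$ have the following property: if $\alpha$ is heavy at $x^a$, then $\alpha^p$ is heavy at $x^{ap}$.*

*Proof.* Put
$$W(x)=\sum_{\alpha^p\ne\alpha'}w(x^a,\alpha)\,w(x^{ap},\alpha').$$
If $\alpha^p$ is not heavy at $x^{ap}$, then $\sum_{\alpha'\ne\alpha^p}w(x^{ap},\alpha')\ge1/4$ by Claim 2. So $W(x)\ge1/16$ whenever the property in (ii) fails at $x$. In the same way, for $a=p=1$, we get $W(x)\ge\frac14\sum_\alpha w(x,\alpha)\geq 1/8$ whenever $x$ has no heavy root. It therefore suffices to show that $\sum_{x\in E}W(x)=o(|E|)$.

Fix $\alpha$ and $\alpha'$. For $u,u'\ge0$ we have $uu'\le(u+u')\min(u,u')$. So (4) and (5) give
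$$\sum_{x\in E}\ell(x^a/\alpha)\,\ell(x^{ap}/\alpha')\le6U\big(\ell(\alpha^p/\alpha')+\log(p+1)\big).$$

We now use Liouville's inequality. For an algebraic number $\gamma\ne0,1$, the mean of $\log^+(1/|\gamma'-1|)$ over the conjugates $\gamma'$ of $\gamma$ is at most $h(1/(\gamma-1))\le h(\gamma)+\log2$. Hence the mean of $\ell(\gamma')$ is at most $h(\gamma)+O(1)$.

The set of pairs $(\alpha,\alpha')$ with $\alpha^p\ne\alpha'$ is Galois invariant, and so is $v(\alpha)v(\alpha')$. Summing orbit by orbit and using (3), we get
$$\sum_{x\in E}W(x)\le\frac{6U}{V^2}\sum_{\alpha,\alpha'}v(\alpha)v(\alpha')\big(p\,h(\alpha)+h(\alpha')+O(p)\big)\ll\frac{p\,n^{1+\beta}}{tV}\le n^{g-5\varepsilon}.$$
This is $o(|E|)$. ∎

### Step 4. Roots of unity

**Claim 4.** *If $g>0$, then fewer than half of the points of $E$ have a heavy root which is a root of unity.*

*Proof.* Suppose that the set $E_0$ of these points has $|E_0|\ge|E|/2$. For each $x\in E_0$ choose such a root $\zeta_x$, and let $q_x$ be its order. Since $\phi(q_x)\le n$, we have $q_x\le n^2$.

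We shall use the following construction twice. Let $E'\subseteq E_0$ have at least $|E|/K$ elements, where $K\le B/2$, and suppose that $\|x/\zeta_x\|\le\rho$ on $E'$. For each $j$, some line parallel to the $j$-th axis contains at least $B/K\ge2$ points of $E'$. Two of them have ratio $\xi_j^{k_j}$ with $1\le k_j\le2K$. Let $Q$ be $k_1\cdots k_m$ times the least common multiple of the $q_x$ over the (at most $2m$) points chosen. Raising the $j$-th ratio to the power $Q/k_j$ gives
$$\|\xi_j^Q\|\le2Q\rho\qquad(1\le j\le m).\tag{7}$$

First take $E'=E_0$, $K=2$ and $\rho=e^{-V/(4n)}$. We obtain an integer $Q_0\le(4n^4)^m$ satisfying (7). For every $x\in E_0$,
$$\|\zeta_x^{Q_0}\|\le Q_0\|x/\zeta_x\|+\|x^{Q_0}\|\le(1+2mB)\,Q_0\,\rho<2\pi/n^2 .$$
Hence $\zeta_x^{Q_0}=1$. So every $q_x$ divides $Q_0$, and the $q_x$ take only $n^{o(1)}$ values.

Next let $q$ be the most frequent value, and take $E'=\{x\in E_0:q_x=q\}$, with $K=n^{o(1)}$. The primitive $q$-th roots of unity have a common multiplicity $r$ in $P$, and $r\phi(q)\le n$. By (6), we have $r\ge t/4$ and we may take $\rho=e^{-V/(4r)}$. We obtain an integer $Q\le q\,n^{o(1)}$ with
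$$rQ\le n^{1+o(1)},\qquad\|\xi_j^Q\|\le e^{-V/(5r)}\quad(1\le j\le m).$$

If $m\ge2$, this contradicts Lemma 3, because $V/(5r)\ge Q\,n^{\nu-1-o(1)}$.

If $m=1$, put $s=5r/t\ge1$, so that $\ell(\xi_1^Q)\ge U/s$. Here $g\le\sigma$, so $\delta=1-\tau+(\sigma-g)/2\ge1-\tau$. Hence $sQ\le n^{1-\tau+o(1)}\le n^{\delta+\varepsilon}$. This contradicts Claim 1 with $\alpha=1$. ∎

### Step 5. A root with many heavy powers

**Claim 5.** *There exist a transcendental $x\in E$, a root $\alpha$ heavy at $x$, and a set $A$ of at least $n^{\mu-o(1)}$ integers in $[1,n^\mu]$, such that:*

- *for each $a\in A$, the number $\alpha^a$ is heavy at $x^a$ and has the same degree as $\alpha$;*
- *the numbers $\alpha^a$ with $a\in A$ are pairwise non-conjugate.*

*Proof.* If $g=0$, then $\mu=0$ and $E=\{\xi_1\}$. By Claim 3(i), $\xi_1$ has a heavy root, and we take $A=\{1\}$.

Let $g>0$. Each line parallel to the first axis contains at most one algebraic point of $E$, so at most $|E|/B=o(|E|)$ points of $E$ are algebraic. Let $E^*$ be the set of transcendental points of $E$ having a heavy root which is not a root of unity. By Claims 3(i) and 4, $|E^*|\ge|E|/3$.

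Fix an integer $k\ge\mu/\varepsilon$, and consider the $n^{\mu-o(1)}$ tuples $(p_1,\dots,p_k)$ of primes $p_l\le n^{\mu/k}$. For a given tuple, apply Claim 3(ii) to the $k$ pairs $(p_1\cdots p_{l-1},\,p_l)$. It shows that all but $o(|E|)$ points $x\in E$ satisfy, for every $\alpha$,
$$\alpha\text{ is heavy at }x\ \Longrightarrow\ \alpha^{p_1\cdots p_k}\text{ is heavy at }x^{p_1\cdots p_k}.\tag{8}$$
By averaging, some $x\in E^*$ satisfies (8) for all but a proportion $o(1)$ of the tuples. Fix this $x$, and a root $\alpha$ heavy at $x$ which is not a root of unity.

Choose $p_1,\dots,p_k$ one at a time. By Lemma 2, at each stage at most $\log_2n$ choices of $p_l$ make the degree of $\alpha^{p_1\cdots p_l}$ drop. So $\deg\alpha^{p_1\cdots p_k}=\deg\alpha$ for all but a proportion $o(1)$ of the tuples.

Let $A$ be the set of products $p_1\cdots p_k$ over the tuples with both properties. Each product comes from at most $k!$ tuples, so $|A|\ge n^{\mu-o(1)}$. The numbers $\alpha^a$ are pairwise non-conjugate because their heights $a\,h(\alpha)$ are distinct. ∎

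### Conclusion

Take $x=\xi^{\mathbf i}$, $\alpha$ and $A$ as in Claim 5. Let $d=\deg\alpha$, and define $s\ge1$ by
$$\ell(x/\alpha)=U/s .$$
For $a\in A$ we have $a\|x/\alpha\|\le\pi$ by (6). Hence $\|x^a/\alpha^a\|=a\|x/\alpha\|$, and so $\ell(x^a/\alpha^a)\le U/s$. Since $\alpha^a$ is heavy at $x^a$, it follows that $v(\alpha^a)\ge st/4$.

Thus the conjugates of the numbers $\alpha^a$, for $a\in A$, are $d|A|$ distinct roots of $P$, each of multiplicity at least $st/4$. Their heights add up to $d\,h(\alpha)\sum_{a\in A}a\ge d\,h(\alpha)|A|^2/2$. By (3),
$$sd\le\frac{4n}{t|A|}\le n^{1-\tau-\mu+o(1)},\qquad sd\,h(\alpha)\le\frac{16\,n^\beta}{t|A|^2}\le n^{\eta+o(1)}.$$
As $|\mathbf i|\le n^\lambda$, the second inequality in (2) gives $sd\,|\mathbf i|\le n^{\delta+o(1)}$. So Claim 1 applies and yields $\ell(x/\alpha)<U/s$, contrary to the definition of $s$. This proves Theorem B, and with it Theorem A. ∎
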